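\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\disTV}{d_{\mathrm{TV}}}

\title{A Simple Proof of the Berry-Esseen Theorem for Expander Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of Golowich's Berry-Esseen theorem for expander walks (STOC 2023). That theorem places the sum of the boolean labels seen in $t$ steps on a $\lambda$-spectral expander within total variation distance $\lambda/t^{1/2-o(1)}$ of a discrete normal distribution. Under the same hypotheses, our proof gives $O(\lambda/\sqrt{t})$, which answers Golowich's question of whether the $t^{o(1)}$ loss is necessary.

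  The argument cuts the walk in half and compares generating functions. After a small variance correction, their difference is divisible by $(z-1)^3$, and the triangle inequality shows that the quotient grows only linearly in $t$. No earlier result on expander walks or on normal approximation is used.
\end{abstract}

\section{Introduction}

By the theorem of Berry \cite{Ber41} and Esseen \cite{Ess42}, a sum of $t$ independent copies of a bounded random variable is within Kolmogorov distance $O(1/\sqrt{t})$ of a normal distribution. Golowich \cite{Gol23} proved an analogue for bits sampled along a walk on a $\lambda$-spectral expander. His bound holds in total variation distance and is linear in $\lambda$, but it misses the rate $1/\sqrt{t}$ by a factor of $(\log t)^{O(\log\log t)}$. In this paper, we give a simpler proof of his theorem, in which this factor does not arise.

\subsection{Main result}

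Let $G$ be a regular graph whose vertices are labeled $0$ and $1$ in proportions $p=(p_0,p_1)$. Write $S_G^t$ for the sum of the first $t$ labels along a stationary random walk on $G$, and let $\sigma^2=\lim_{t\to\infty}\Var(S_G^t)/t$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
  \label{thm:informal}
  If $G$ is a $\lambda$-spectral expander with $\lambda\leq 1/100$, then every discrete normal family $\cN_{\sigma^2}^t$ in the sense of \cite{Gol23} satisfies
  \[
    \disTV\left(S_G^t,\;\cN_{\sigma^2}^t\right)=O\left(\frac{\lambda}{\sqrt{t}}\right).
  \]
  The implied constant depends only on $p$ and on the constants in the definition of the family.
\end{theorem}

Discrete normal families are specified by a list of axioms, which we recall in Section~\ref{sec:normal}. We treat every family that satisfies them, we allow $G$ to be directed, and we recover the bound of \cite{Gol23} for all $t$ with its explicit constants (Corollary~\ref{cor:original}).

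\subsection{Comparison to prior proofs}

The proof in \cite{Gol23} starts from two results of Golowich and Vadhan \cite{GV22}. One bounds, together with its tails, the effect of altering a single step of the walk, and the other bounds the Fourier transform of $S_G^t$. The walk is then cut into $\sqrt{t}$ pieces, and the theorem is applied inductively to each piece. Every round of this induction passes from total variation to a third moment, then to a Fourier estimate, then to $\ell_2$, and finally back to total variation. The truncations along the way cost a power of $\log t$ per round.

We keep the idea from \cite{Gol23} of cutting the walk and the discrete normal in the same places. However, our induction concerns a single quantity that is nearly subadditive, so it has no changes of metric and no truncations. All that we need from \cite{GV22} is rederived in a few lines from one algebraic identity (Lemma~\ref{lem:cut}). The only outside tools are Parseval's identity, H\"older's inequality, and Hoeffding's lemma.

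The closest other result that we know of is due to Chiclana and Peres \cite{CP22}. For expanders of degree $d$, they bound the total variation distance to a discretized Gaussian by $C(\lambda,d)(\log t)^{1/4}/\sqrt{t}$, building on a characteristic function estimate of Mann. Their theorem allows every $\lambda<1$, but its constant depends on the degree and does not vanish with $\lambda$, so it does not imply the theorem of \cite{Gol23}. Earlier, Barbour and Lindvall \cite{BL06} approximated sums along a Markov chain by translated Poisson distributions, with total variation error $O(1/\sqrt{t})$ for a fixed chain.

Our techniques have well-known antecedents. The quantity in our induction is a lattice version of Zolotarev's ideal metric $\zeta_3$ \cite{Zol76}, and following that metric through a recursion is the basis of the contraction method of Neininger and R\"uschendorf \cite{NR04}. Expansions in powers of $z-1$ are standard in Le Cam's operator technique; see \cite{CR09} for two-state chains. R\"ollin and Ross \cite{RR15} use norms of finite differences to pass from weak metrics to strong ones. We estimate these norms by the weighted Cauchy-Schwarz argument of Carlson and Beurling.

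\subsection{Implications for the pseudorandomness of expander walks}

A sequence of papers \cite{GK21,CPT21,CMPPT22,GV22} established that symmetric tests distinguish an expander walk from independent samples with advantage $O(\lambda)$, and that this order is attained; see \cite{JMR25} for recent bounds over larger alphabets. Golowich \cite{Gol23} observed that the advantage tends to $0$ with $t$ if the independent samples are replaced by a suitable two-state chain, the sticky walk. Our proof gives a statement of this kind directly. Symmetric tests have advantage only $O_p(\lambda/\sqrt{t})$ in distinguishing any two $\lambda$-spectral expanders that share the same $p$ and $\sigma^2$ (Corollary~\ref{cor:sticky}).

\subsection{Open questions}

We leave two quantitative matters unresolved.
\begin{itemize}
\item Our bound contains the factor $(p_0p_1)^{-7/4}$. What is the correct dependence on $p$?
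\item Like \cite{Gol23}, we assume that $\lambda\leq 1/100$. Is there an equally short argument for all $\lambda$ bounded away from $1$?
\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:statement} states the theorem precisely. We explain the idea in Section~\ref{sec:overview} and carry it out in Section~\ref{sec:proof}. The two corollaries are checked in Appendix~\ref{app:omitted}.

\section{Preliminaries}
\label{sec:prelim}

This section fixes the setting, which is that of \cite{Gol23}, and records the standard variance computation.

\subsection{Notation and problem setup}
\label{sec:notation}

We identify a regular digraph on a vertex set $V$ with its doubly stochastic random walk matrix $G$. Let $\vec{1}\in\bR^V$ be the constant vector with entries $1/\sqrt{|V|}$, and put $J=\vec{1}\vec{1}^\top$ and $E=G-J$. Thus $E\vec{1}=0$ and $\vec{1}^\top E=0$. The graph is a \textbf{$\lambda$-spectral expander} if the operator norm of $E$ is at most $\lambda$. We always assume that $\lambda\leq 1/100$.

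Given a labeling $\val:V\to\{0,1\}$, let $p_0,p_1>0$ be the fractions of vertices labeled $0$ and $1$. Let $P$ be the diagonal matrix of labels, and set
\[
  v=p_0p_1\leq\frac14,\qquad f=(P-p_1I)\vec{1}.
\]
Then $f\perp\vec{1}$ and $\|f\|^2=v$. The random variable $S_G^t$ is the sum of the labels of the first $t$ vertices of a random walk on $G$ with a uniformly random start. Logarithms are natural.

\subsection{Asymptotic variance}
\label{sec:variance}

Two labels that are $k\geq 1$ steps apart have covariance $\gamma_k=f^\top G^kf=f^\top E^kf$, so $|\gamma_k|\leq v\lambda^k$. Since $\Var(S_G^t)=vt+2\sum_{k=1}^{t-1}(t-k)\gamma_k$, the \textbf{asymptotic variance} $\sigma^2=\lim_{t\to\infty}\Var(S_G^t)/t$ satisfies
\[
  \sigma^2=v+2\sum_{k\geq 1}\gamma_k,\qquad \sigma^2t-\Var(S_G^t)=2\sum_{k\geq 1}\min\{k,t\}\gamma_k.
\]
As $2\sum_{k\geq 1}k\lambda^k\leq 3\lambda$, it follows that
\begin{equation}
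  \label{eq:sigma}
  |\sigma^2-v|\leq 3v\lambda,\qquad |\Var(S_G^t)-\sigma^2t|\leq 3v\lambda.
\end{equation}

\subsection{Sticky random walk}

For $-\min\{p_0/p_1,p_1/p_0\}\leq\nu<1$, the matrix $G_{\nu,p}=J+\nu ff^\top/v$ has nonnegative entries. It defines the \textbf{sticky walk} of \cite{GK21,Gol23}, whose labels form a two-state Markov chain. This walk is a $|\nu|$-spectral expander. It has $\gamma_k=v\nu^k$, so for $|\nu|<1$ its asymptotic variance is $v(1+\nu)/(1-\nu)$.

\subsection{Discrete normal families}
\label{sec:normal}

\begin{definition}[\cite{Gol23}]
  \label{def:normal}
  Let $\sigma^2>0$ and $c=(c_1,c_2,c_3)\in\bR_+^3$, and abbreviate $\delta=|\sigma^2/v-1|$. Distributions $\cN_{\sigma^2}^t$ on $\bZ$, indexed by $t\geq 1$, form a \textbf{$(p,\sigma^2,c)$-discrete normal family} if they have these six properties.
  \begin{enumerate}
  \item \label{it:mean} The mean of $\cN_{\sigma^2}^t$ is $p_1t$.
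  \item \label{it:var} $|\Var(\cN_{\sigma^2}^t)-\sigma^2t|\leq c_1v\delta$.
  \item \label{it:one} $\cN_{\sigma^2}^1$ is the Bernoulli distribution with mean $p_1$.
  \item \label{it:sum} If $t=t_1+\dots+t_\ell$ with all $t_j\geq 1$, then the sum of independent samples from $\cN_{\sigma^2}^{t_1},\dots,\cN_{\sigma^2}^{t_\ell}$ is within total variation distance $c_2(\ell-1)\delta/(2t)$ of $\cN_{\sigma^2}^t$.
  \item \label{it:tail} For every $r\geq 0$,
    \[
      \sum_{j:|j-p_1t|\geq r}\left|\Pr[\cN_{\sigma^2}^t=j]-\Pr[\Bin(t,p_1)=j]\right|\leq c_3\delta e^{-r^2/(8t)}.
    \]
  \item \label{it:fourier} $|\bE[e^{\ii\theta\cN_{\sigma^2}^t}]|\leq e^{-vt\theta^2/20}$ for $|\theta|\leq\pi$.
  \end{enumerate}
\end{definition}

In our setting $\delta\leq 3\lambda$, by~(\ref{eq:sigma}). We will use condition~\ref{it:sum} only with $\ell=2$.

\section{Statement of Berry-Esseen bound}
\label{sec:statement}

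The precise form of our result is as follows. The numerical constants are chosen for easy checking.

\begin{theorem}
  \label{thm:main}
  Let $G$ be a labeled $\lambda$-spectral expander with $\lambda\leq 1/100$, label weights $p$, and asymptotic variance $\sigma^2$. Let $\cN_{\sigma^2}^t$ be any $(p,\sigma^2,c)$-discrete normal family, and set $\kappa=\max\{1,c_1,c_2,c_3\}$. Then for every $t\geq 1$,
  \[
    \disTV\left(S_G^t,\;\cN_{\sigma^2}^t\right)\leq 10^8\left(\frac{\kappa}{p_0p_1}\right)^{7/4}\frac{\lambda}{\sqrt{t}}.
  \]
\end{theorem}

A comparison of constants yields the original statement.

\begin{corollary}[Main theorem of \cite{Gol23}]
  \label{cor:original}
  In the setting of Theorem~\ref{thm:main}, put $K=(2^{28}+2^{10}c_1+2^{18}c_3)(p_0p_1)^{-7/2}+3c_2$. Then for every $t\geq 1$,
  \[
    \disTV\left(S_G^t,\;\cN_{\sigma^2}^t\right)\leq\frac{\lambda}{\sqrt{t}}\,(1+\log t)^{140\log\log t+140+3\log K},
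  \]
  where the last factor is read as $1$ when $t=1$.
\end{corollary}

The proof also compares one walk with another, with no need to verify Definition~\ref{def:normal} for either of them.

\begin{corollary}
  \label{cor:sticky}
  Let $G$ and $G'$ be labeled $\lambda$-spectral expanders, $\lambda\leq 1/100$, with the same $p$ and $\sigma^2$. Then for every $t\geq 1$,
  \[
    \disTV\left(S_G^t,\;S_{G'}^t\right)\leq\frac{10^8}{(p_0p_1)^{7/4}}\cdot\frac{\lambda}{\sqrt{t}}.
  \]
  In particular, one may take $G'=G_{\nu,p}$ with $\nu=(\sigma^2-v)/(\sigma^2+v)$ whenever this sticky walk is defined.
\end{corollary}

\section{Proof overview}
\label{sec:overview}

Let $h_t$ and $n_t$ be the generating functions, in a variable $z$, of the centered walk sum and the centered discrete normal. Let $\|\cdot\|_1$ be the sum of the absolute values of the coefficients, and put $\Delta=z-1$. For this overview only, suppose that $t$ is a power of $2$ and that the variances of the two families agree exactly. Then $h_t-n_t$ has a triple zero at $z=1$, so we may write $h_t-n_t=\Delta^3R_t$.

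Both families are nearly multiplicative, meaning that $h_t\approx h_{t/2}^2$ and $n_t\approx n_{t/2}^2$. Factoring a difference of squares gives
\[
  h_t-n_t\approx R_{t/2}\cdot\Delta^3(h_{t/2}+n_{t/2}).
\]
We use this relation twice. First we divide it by $\Delta^3$. Since $\|h_{t/2}+n_{t/2}\|_1=2$, we get $\|R_t\|_1\leq 2\|R_{t/2}\|_1$ up to an error, which turns out to be $O(\lambda t^{3/4})$. This familiar recurrence has solution $\|R_t\|_1=O(\lambda t)$.

The second time we leave $\Delta^3$ in place. Both distributions are smooth at scale $\sqrt{t}$, so their third differences have norm $O(t^{-3/2})$. Hence
\[
  \|h_t-n_t\|_1=O(\lambda t)\cdot O(t^{-3/2})=O(\lambda/\sqrt{t}).
\]
In reality the variances differ by $O(\lambda)$, which we correct by subtracting a small multiple of $\Delta^2h_t$ before dividing.

\section{Proof of Berry-Esseen bound}
\label{sec:proof}

We begin with notation. A \textbf{measure} is a real function $\alpha$ on a translate of $\bZ$ such that
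\[
  M_k(\alpha)=\sum_x(1+|x|)^k|\alpha(x)|
\]
is finite for every $k\geq 0$. We put $\|\alpha\|_1=M_0(\alpha)$ and $\hat\alpha(\theta)=\sum_x\alpha(x)e^{\ii\theta x}$. We write $\alpha$ as a formal sum $\sum_x\alpha(x)z^x$, so that products are convolutions and $\|\alpha\beta\|_1\leq\|\alpha\|_1\|\beta\|_1$. If $\beta$ is a probability measure with mean zero, then the triangle and Cauchy-Schwarz inequalities give
\begin{equation}
  \label{eq:M1}
  M_1(\alpha\beta)\leq M_1(\alpha)+\|\alpha\|_1\sqrt{\Var(\beta)}.
\end{equation}
Let $\Delta=z-1$, so that $(\Delta\alpha)(x)=\alpha(x-1)-\alpha(x)$. Multiplication by $\Delta$ is injective, because a summable constant function is zero. Quotients by powers of $\Delta$ are therefore unique when they exist.

Let $h_t$ and $n_t$ be the distributions of $S_G^t-p_1t$ and $\cN_{\sigma^2}^t-p_1t$, and put $h_0=1$. Both live on $\bZ-p_1t$ and have mean zero. By conditions~\ref{it:one} and~\ref{it:tail}, we have $n_1=h_1$ and all moments of $n_t$ are finite. Throughout, $\mu$ stands for either $h$ or $n$. By~(\ref{eq:sigma}) and condition~\ref{it:var},
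\begin{equation}
  \label{eq:var}
  |\Var(\mu_t)-\sigma^2t|\leq\kappa\lambda,\qquad\text{and so}\qquad\Var(\mu_t)\leq\kappa t.
\end{equation}

Our first lemma says that each division by $\Delta$ costs one moment.

\begin{lemma}
  \label{lem:divide}
  If $\sum_xx^i\alpha(x)=0$ for $0\leq i<j$, then the measure $\alpha/\Delta^j$ exists, and $M_k(\alpha/\Delta^j)\leq M_{k+j}(\alpha)$ for every $k\geq 0$.
\end{lemma}
\begin{proof}
  For $y$ in the domain of $\alpha$, put $\beta(y)=\sum_{x>y}\alpha(x)=-\sum_{x\leq y}\alpha(x)$. Then $\Delta\beta=\alpha$. Use the first expression when $y\geq 0$ and the second when $y<0$. A given $\alpha(x)$ then appears for at most $1+|x|$ values of $y$, all with $|y|\leq|x|$. Hence $M_k(\beta)\leq M_{k+1}(\alpha)$. The hypothesis says that $\hat\alpha=(e^{\ii\theta}-1)\hat\beta$ vanishes to order at least $j$ at $0$. So $\hat\beta$ vanishes to order at least $j-1$, and we may repeat the argument.
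\end{proof}

Next we compute exactly what happens when the walk is cut in two, by the standard device of expanding $G=J+E$.

\begin{lemma}
  \label{lem:cut}
  There are measures $q_k$ for $k\geq 2$, with $q_k$ supported in $[-k,k]$ and $\|q_k\|_1\leq v\lambda(2\lambda)^{k-2}$, such that for all $a,b\geq 0$,
  \begin{equation}
    \label{eq:cut}
    h_{a+b}-h_ah_b=\Delta^2\sum_{i=1}^a\sum_{j=1}^bq_{i+j}\,h_{a-i}\,h_{b-j}.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $D=z^{-p_1}(I+\Delta P)$ be the diagonal matrix with entries $z^{\val(\cdot)-p_1}$. Summing over walks gives $h_t=\vec{1}^\top D(GD)^{t-1}\vec{1}$. Replace each $G$ by $\vec{1}\vec{1}^\top+E$ and expand. The result is a sum over the partitions of $\{1,\dots,t\}$ into intervals, in which an interval of length $k$ contributes the factor
  \[
    w_k=\vec{1}^\top D(ED)^{k-1}\vec{1}.
  \]
  Take $t=a+b$. The partitions in which no interval contains both $a$ and $a+1$ sum to $h_ah_b$. For $i,j\geq 1$, those that use the interval $\{a-i+1,\dots,a+j\}$ sum to $h_{a-i}w_{i+j}h_{b-j}$.

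  Now $ED\vec{1}=z^{-p_1}\Delta Ef$ and $\vec{1}^\top DE=z^{-p_1}\Delta f^\top E$. So for $k\geq 2$ we have $w_k=\Delta^2q_k$, where
  \[
    q_k=z^{-2p_1}f^\top E(DE)^{k-2}f.
  \]
  Writing $D=z^{-p_1}((I-P)+zP)$ expresses $q_k$ as a sum of $2^{k-2}$ monomials with exponents in $[-k,k]$. As $P$ and $I-P$ are orthogonal projections, each coefficient has absolute value at most $\|f\|^2\lambda^{k-1}=v\lambda^{k-1}$.
\end{proof}

For later use, we note that
\begin{equation}
  \label{eq:qsum}
  \sum_{i,j\geq 1}(i+j)\|q_{i+j}\|_1\leq v\lambda\sum_{k\geq 2}k(k-1)(2\lambda)^{k-2}=\frac{2v\lambda}{(1-2\lambda)^3}\leq\lambda.
\end{equation}

The case $a=1$ of~(\ref{eq:cut}) shows that the walk shares the Fourier decay in condition~\ref{it:fourier}. This fact is implicit in \cite{GV22} and stated in \cite{Gol23}.

\begin{lemma}
  \label{lem:fourier}
  For $|\theta|\leq\pi$, we have $|\hat h_t(\theta)|\leq e^{-vt\theta^2/20}$.
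\end{lemma}
\begin{proof}
  Put $y=v|e^{\ii\theta}-1|^2\leq 1$ and $r=1-y/4\geq 3/4$. Then $|\hat h_1(\theta)|=\sqrt{1-y}\leq 1-y/2$. We claim that $|\hat h_t(\theta)|\leq r^t$. This holds for $t=0$. For $t\geq 1$, induction and~(\ref{eq:cut}) with $a=1$, $b=t-1$ give
  \[
    |\hat h_t(\theta)|\leq\left(1-\frac y2\right)r^{t-1}+y\lambda\sum_{j\geq 1}(2\lambda)^{j-1}r^{t-1-j}
    =\left(1-\frac y2+\frac{y\lambda}{r-2\lambda}\right)r^{t-1}\leq r^t.
  \]
  Finally, $|e^{\ii\theta}-1|\geq 2|\theta|/\pi$, so $r\leq e^{-v\theta^2/\pi^2}$.
\end{proof}

Fourier decay and the variance bound together make both families smooth in $\ell_1$.

\begin{lemma}
  \label{lem:smooth}
  Let $B=1000\kappa^{1/4}v^{-7/4}$. For $t\geq 1$ and $k\in\{2,3\}$, we have $\|\Delta^k\mu_t\|_1\leq Bt^{-k/2}$.
\end{lemma}
\begin{proof}
  Put $s=\sqrt{\kappa t}\geq 1$ and $\rho=\sqrt{20/(vt)}$. Let $F=(e^{\ii\theta}-1)^k\hat\mu_t$ be the Fourier transform of $\Delta^k\mu_t$. By Lemma~\ref{lem:fourier} or condition~\ref{it:fourier}, $|F|\leq|\theta|^ke^{-\theta^2/\rho^2}$ on $[-\pi,\pi]$. The first two derivatives of $\hat\mu_t$ are bounded by $s$ and $s^2$, by~(\ref{eq:var}). Those of $(e^{\ii\theta}-1)^k$ are bounded by $3|\theta|^{k-1}$ and $12|\theta|^{k-2}$. Therefore
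  \[
    |s^2F-F''|\leq|\theta|^{k-2}(12+6s|\theta|+2s^2\theta^2)\leq 3|\theta|^{k-2}(7+s^2\theta^2).
  \]
  On any translate of $\bZ$ we have $\sum_x(s^2+x^2)^{-1}\leq 1/s^2+\pi/s\leq 2\pi/s$. So by Cauchy-Schwarz and Parseval,
  \begin{align*}
    \|\Delta^k\mu_t\|_1^2
    &\leq\frac{2\pi}{s}\sum_x(s^2+x^2)\,|(\Delta^k\mu_t)(x)|^2
      =\frac1s\int_{-\pi}^\pi(s^2F-F'')\overline{F}\,d\theta\\
    &\leq\frac3s\int_{\bR}\theta^{2k-2}(7+s^2\theta^2)e^{-\theta^2/\rho^2}\,d\theta
      =3s\rho^{2k+1}\left(\frac{7\,\Gamma(k-\frac12)}{s^2\rho^2}+\Gamma(k+\tfrac12)\right).
  \end{align*}
  Since $s^2\rho^2=20\kappa/v\geq 80$, this is at most $11s\rho^{2k+1}\leq 11\sqrt{\kappa}\,(20/v)^{7/2}t^{-k}\leq B^2t^{-k}$.
\end{proof}

From now on, for $t\geq 2$ we set
\[
  a=\lceil t/2\rceil,\qquad b=\lfloor t/2\rfloor,\qquad\varepsilon_\mu=\mu_t-\mu_a\mu_b.
\]
Note that $t/3\leq b\leq a\leq 2t/3$. The error $\varepsilon_\mu$ has zero mass and zero first moment, so it is divisible by $\Delta^2$. The last lemma bounds it in two ways. In the second bound, all that matters is that the exponent of $t$ is less than $1$.

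\begin{lemma}
  \label{lem:error}
  For $t\geq 2$, we have $\|\varepsilon_\mu\|_1\leq 4B\kappa\lambda/t$ and $M_1(\varepsilon_\mu/\Delta^2)\leq 1600\kappa^{3/2}\lambda t^{3/4}$.
\end{lemma}
\begin{proof}
  \emph{The walk.} For $1\leq i\leq a$ we have
  \[
    \|\Delta^2h_{a-i}\|_1\leq\frac{2B}{a-i+1}\leq\frac{2Bi}{a}\leq\frac{4Bi}{t},
  \]
  where the first step is trivial for $i=a$ and follows from Lemma~\ref{lem:smooth} otherwise. Also, by~(\ref{eq:M1}) and~(\ref{eq:var}),
  \[
    M_1(q_{i+j}h_{a-i}h_{b-j})\leq(1+i+j+\sqrt{\kappa t})\|q_{i+j}\|_1\leq 2\sqrt{\kappa t}\,(i+j)\|q_{i+j}\|_1.
  \]
  Inserting these bounds in~(\ref{eq:cut}) and summing with~(\ref{eq:qsum}) gives $\|\varepsilon_h\|_1\leq 4B\lambda/t$ and $M_1(\varepsilon_h/\Delta^2)\leq 2\lambda\sqrt{\kappa t}$.

  \emph{The discrete normal.} Condition~\ref{it:sum} gives $\|\varepsilon_n\|_1\leq 3\kappa\lambda/t$, which implies the first claim. For the second, we interpolate between this bound and one in the submultiplicative norm $\|\alpha\|_*=\sum_xe^{|x|/\sqrt{t}}|\alpha(x)|$. For $1\leq u\leq t$, the power $h_1^u$ is the centered binomial distribution; let $d_u=n_u-h_1^u$. Integrating the tail bound in condition~\ref{it:tail} gives
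  \[
    \|d_u\|_*=\|d_u\|_1+\int_0^\infty e^y\sum_{|x|\geq y\sqrt{t}}|d_u(x)|\,dy
    \leq 3\kappa\lambda\left(1+\int_{\bR}e^{y-y^2/8}\,dy\right)\leq 120\kappa\lambda.
  \]
  Hoeffding's lemma \cite{Hoe63} states that a centered Bernoulli variable $X$ has $\bE[e^{\xi X}]\leq e^{\xi^2/8}$ for all real $\xi$, so $\|h_1^u\|_*\leq 2e^{1/8}\leq 3$. As $\varepsilon_n=d_t-d_ah_1^b-h_1^ad_b-d_ad_b$, we get
  \[
    \|\varepsilon_n\|_*\leq 7\cdot 120\kappa\lambda+(120\kappa\lambda)^2\leq 1000\kappa^2\lambda.
  \]
  Now apply Lemma~\ref{lem:divide}, the inequality $(1+y)^3\leq 120e^{y/4}$ at $y=|x|/\sqrt{t}$, and H\"older's inequality:
  \begin{align*}
    M_1(\varepsilon_n/\Delta^2)\leq M_3(\varepsilon_n)
    &\leq 120\,t^{3/2}\sum_xe^{|x|/(4\sqrt{t})}|\varepsilon_n(x)|\\
    &\leq 120\,t^{3/2}\,\|\varepsilon_n\|_1^{3/4}\,\|\varepsilon_n\|_*^{1/4}
      \leq 1600\kappa^{5/4}\lambda t^{3/4}.\qedhere
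  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $m_t=(\Var(h_t)-\Var(n_t))/2$, so that $|m_t|\leq\kappa\lambda$ by~(\ref{eq:var}). The moments of $\Delta^2h_t$ of orders $0,1,2$ are $0,0,2$, while those of $h_t-n_t$ are $0,0,2m_t$. By Lemma~\ref{lem:divide}, there is a measure $R_t$ such that
  \begin{equation}
    \label{eq:R}
    h_t-n_t=m_t\Delta^2h_t+\Delta^3R_t.
  \end{equation}
  Since $h_1=n_1$, the theorem holds for $t=1$, and $R_1=0$. For $t\geq 2$, write $h_ah_b-n_an_b=(h_a-n_a)h_b+(h_b-n_b)n_a$ and apply~(\ref{eq:R}) at $a$ and at $b$. This gives
  \begin{equation}
    \label{eq:key}
    h_t-n_t=\varepsilon_h-\varepsilon_n+(m_ah_a+m_bn_a)\Delta^2h_b+R_a\Delta^3h_b+R_b\Delta^3n_a.
  \end{equation}

  We first use~(\ref{eq:key}) to bound $R_t$. Substituting~(\ref{eq:R}) on the left and dividing by $\Delta^2$, we find that
  \[
    \Delta(R_t-R_ah_b-R_bn_a)=\varepsilon_h/\Delta^2-\varepsilon_n/\Delta^2+m_ah_ah_b+m_bn_ah_b-m_th_t.
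  \]
  By Lemma~\ref{lem:error}, (\ref{eq:M1}) and~(\ref{eq:var}), the right side has $M_1$ at most
  \[
    3200\kappa^{3/2}\lambda t^{3/4}+3\kappa\lambda(1+\sqrt{\kappa t})\leq A\lambda t^{3/4},\qquad\text{where }A=3300\kappa^{3/2}.
  \]
  It has mass zero because it is a multiple of $\Delta$. So Lemma~\ref{lem:divide} and the triangle inequality give
  \[
    \|R_t\|_1\leq\|R_a\|_1+\|R_b\|_1+A\lambda t^{3/4}.
  \]
  As $a,b\leq 2t/3$, we have $a^{3/4}+b^{3/4}\geq(a+b)(2t/3)^{-1/4}\geq 1.1\,t^{3/4}$. Induction from $R_1=0$ now yields
  \[
    \|R_t\|_1\leq 10A\lambda(t-t^{3/4})\leq 10A\lambda t\qquad\text{for all }t\geq 1.
  \]

  To finish, we take $\ell_1$-norms in~(\ref{eq:key}) itself. By Lemmas~\ref{lem:smooth} and~\ref{lem:error}, and because $a,b\geq t/3$,
  \[
    \|h_t-n_t\|_1\leq\frac{8B\kappa\lambda}{t}+2\kappa\lambda\cdot\frac{3B}{t}+10A\lambda(a+b)\cdot B\left(\frac3t\right)^{3/2}
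    \leq 2\cdot 10^5\,B\kappa^{3/2}\frac{\lambda}{\sqrt{t}}.
  \]
  The total variation distance is half of the left side, and $B\kappa^{3/2}=1000(\kappa/v)^{7/4}$.
\end{proof}

\appendix

\section{Omitted proofs}
\label{app:omitted}

Here we deduce the two corollaries of Section~\ref{sec:statement}. Neither is used in the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:original}]
  The distance is zero for $t=1$. For $t\geq 2$ we have $\log\log t>-1$, so the factor multiplying $\lambda/\sqrt{t}$ in the corollary is at least $K^{3\log(1+\log t)}$.

  If $t\geq 6$, then $1+\log t\geq e$, so the factor is at least $K^3$. Since $K\geq\kappa$ and $K\geq 2^{28}v^{-7/2}$, we have $K^3\geq 10^8(\kappa/v)^{7/4}$, and Theorem~\ref{thm:main} gives the claim.

  If $2\leq t\leq 5$, then the factor is at least $K$. By~(\ref{eq:cut}) and~(\ref{eq:qsum}), $\|h_u-h_1h_{u-1}\|_1\leq 4\sum_{j\geq 1}\|q_{1+j}\|_1\leq 2\lambda$ for every $u\geq 2$, so $\|h_t-h_1^t\|_1\leq 8\lambda$. Condition~\ref{it:tail} with $r=0$ gives $\|n_t-h_1^t\|_1\leq 3c_3\lambda$. Hence $\|h_t-n_t\|_1\leq(8+3c_3)\lambda\leq K\lambda/\sqrt{t}$.
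\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sticky}]
  Redefine $n_t$ to be the distribution of $S_{G'}^t-p_1t$. It has mean zero, and $n_1=h_1$. Beyond this, the proof of Theorem~\ref{thm:main} uses the two families only through~(\ref{eq:var}) and Lemmas~\ref{lem:smooth} and~\ref{lem:error}. For a walk, our proofs of these three statements are valid with $\kappa=1$. This gives the first claim.

  For the second, the stated value of $\nu$ gives $G_{\nu,p}$ asymptotic variance $\sigma^2$, so it remains to check that $|\nu|\leq\lambda$. Let $g=(I-E)^{-1}f$. By Section~\ref{sec:variance},
  \[
    \sigma^2=f^\top(I+E)(I-E)^{-1}f=\|g\|^2-\|Eg\|^2,\qquad v=\|g-Eg\|^2.
  \]
  Now $\|g-Eg\|$ lies between $\|g\|-\|Eg\|$ and $\|g\|+\|Eg\|$, and $\|Eg\|\leq\lambda\|g\|$. Therefore
  \[
    \frac{1-\lambda}{1+\lambda}\leq\frac{\sigma^2}{v}\leq\frac{1+\lambda}{1-\lambda},
  \]
  which is equivalent to $|\nu|\leq\lambda$.
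\end{proof}

\end{document}
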